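\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\def\C{\mathcal{C}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\maj}{maj}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{The Number of Universal Cycles for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Johnson proved that $n+1$ symbols suffice to write a cyclic word of length
$n!$ whose intervals of length $n$ display every relative order once.
We show that the number of such words is $2^{(1/2+o(1))n!}$. The previous
bounds were $420^{(n-1)!/24}$ from below and $(n+1)2^{n!-n}$ from above.
This determines the exponential growth rate in Johnson's enumeration problem.
\end{abstract}

\section{Introduction}

A binary cyclic word of length $N=2^n$ which contains every binary $n$-tuple
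is called a \emph{de Bruijn cycle}. The classical theorem on these words
\cite{dB} gives their number as well as their existence: up to rotation
there are $2^{N/2-n}$ of them. Chung, Diaconis and Graham \cite{CDG} began
the study of analogous words, known as \emph{universal cycles} or
\emph{ucycles}, for other families of objects. Our subject is the number of
ucycles for permutations.

Write $[n]=\{1,\dots,n\}$, and let $S_n$ be the set of permutations of $[n]$,
written as words. Two $n$-tuples of distinct integers are
\emph{order-isomorphic} if their entries are in the same relative order.
A \emph{ucycle for $S_n$} is a cyclic word of length $n!$ in which each member
of $S_n$ is order-isomorphic to exactly one interval of length $n$. For
$n\geq3$ it needs at least $n+1$ different symbols, since with $n$ symbols
it would have period $n$. It was shown in \cite{CDG} that $6n$ symbols are
enough, and conjectured that $n+1$ are. Johnson \cite{Jo} proved the conjecture.

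Let $U(n)$ be the number of ucycles for $S_n$ over $\{0,1,\dots,n\}$, counted
up to rotation. Johnson's main theorem says that $U(n)\geq1$. He went on to
prove the bounds
\[
420^{(n-1)!/24}\leq U(n)\leq(n+1)2^{n!-n}\qquad(n\geq5),
\]
and left open where between them $U(n)$ lies. In particular, these bounds do
not decide whether $U(n)$ is exponential in the length $n!$ of the word.

We know of no later improvement to either bound. Further constructions of
ucycles for $S_n$ were given by Gao, Kitaev, Steiner and Zhang \cite{GKSZ} and
by Kirsch, Lidick\'y, Sibley and Sprangel \cite{KLSS}, without the restriction
to $n+1$ symbols; see also the survey \cite{EV}. More is known about ucycles
which list all $k$-tuples of distinct elements of $[n]$. Jackson \cite{Ja}
established their existence, efficient constructions for $k=n-1$ appear in
\cite{RW,HRW}, and Chang and Xue \cite{CX} studied their enumeration. Those
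ucycles are the Euler circuits of one fixed digraph. In our problem each
permutation has $n+1$ possible representatives, and these must first be
selected so as to form an Eulerian digraph.

We strengthen Johnson's theorem as follows.

\begin{theorem}\label{main}
As $n\to\infty$, the number of ucycles for $S_n$ over the alphabet
$\{0,1,\dots,n\}$ is
\[
U(n)=2^{(1/2+o(1))n!}.
\]
\end{theorem}

So, even over the smallest possible alphabet, the growth rate per symbol is
$\sqrt2$, as it is for de Bruijn cycles.

The lower bound is proved in Section 2. We take from \cite{Jo} the short
cycles, the way of linking two of them, and the idea of replacing a leaf in
order to join components. We do not use the existence theorem itself, and so
obtain a new proof of it for large $n$. Two other ingredients come from the
theory of deletion-correcting codes: Levenshtein's perfect code of
permutations \cite{L}, and a checksum in the manner of Varshamov and
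Tenengolts \cite{VT}. The upper bound is proved in Section 3 by exposing a
ucycle in random order, a method used by Radhakrishnan \cite{R} and by Paturi,
Pudl\'ak and Zane \cite{PPZ}.

\section{A Construction of Many Universal Cycles}

Throughout this section $n$ is large and $m=n-1$. We start with some notation.

A \emph{window} is an $n$-tuple of distinct elements of $\{0,1,\dots,n\}$.
We regard the window $x_1\dots x_n$ as a directed edge from $x_1\dots x_{n-1}$
to $x_2\dots x_n$. In the resulting digraph all in-degrees and out-degrees
are 2. A set of windows is \emph{complete} if it has exactly one member
order-isomorphic to each permutation in $S_n$. An Euler circuit of a complete
set spells out a ucycle.

It is convenient to describe a window through its inverse. An
\emph{arrangement} is a word $w$ of length $n$ in which each of the letters
$1,\dots,m$ and a further symbol $*$ occur once. Its \emph{shape} is the
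member of $S_m$ left when $*$ is deleted. For $t\in[m]$, let $w^t$ be the
result of exchanging $*$ and $t$ in $w$; we call $w$ and $w^t$
\emph{adjacent}. Let $a_t\in[n]$ be the place of the letter $t$ in $w$, put
$a_n=0$, and define the windows
\[
[w,t]=a_ta_{t+1}\dots a_na_1\dots a_{t-1}\qquad(t\in[n]).
\]
For example, if $w=31{*}42$ then $[w,1]=25140$, $[w,2]=51402$ and
$[w^2,2]=31402$. The following facts are immediate.
\begin{itemize}
\item[(W1)] The windows $[w,t]$ and $[w',t']$ are order-isomorphic if and
only if $t=t'$ and $w,w'$ have the same shape.
\item[(W2)] The windows $[w,1],\dots,[w,n]$ form a directed cycle $\C(w)$.
\item[(W3)] For $t\in[m]$, the windows $[w,t]$ and $[w^t,t]$ end at the same
vertex.
\end{itemize}
The $\C(w)$ are the short cycles of \cite{Jo}, and (W3) underlies the linking
operation used there.

For $u\in S_m$, write $u-p$ for $u$ with the letter $p$ deleted, and $u^{pt}$
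for $u$ with the letters $p$ and $t$ exchanged. Let $u*$ be $u$ followed by
$*$, and let $\pr{u,p}=(u*)^p$. Then $\pr{u,p}$ has shape $(u-p)p$, and
\begin{equation}\label{swap}
\pr{u,p}^t=\pr{u^{pt},p}\qquad(t\neq p).
\end{equation}

The plan is to find a complete Eulerian set of windows in which almost every
vertex is entered twice; Step 1 shows that this is enough. Steps 2--4 build a
small connected set of arrangements to which everything else will be attached.
Step 5 selects most of the remaining windows by means of checksums which are
usually unaffected by the exchange in (W3). Step 6 puts the parts together.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
\mbox{}

\medskip\noindent
\emph{Step 1:} From one complete set to many ucycles

\begin{claim}\label{count}
Let $W$ be a complete set of windows which is connected and is an
edge-disjoint union of closed directed trails. If $V$ vertices have in-degree
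$2$ in $W$, then $U(n)\geq2^V(en)^{-(n-1)!}$.
\end{claim}

There are $2^V$ ways to pair the incoming with the outgoing edges at all
vertices of $W$. Each pairing splits $W$ into closed trails. A closed trail
has length at least $n$, because the entries of a window are distinct, so
there are at most $(n-1)!$ trails. If there is more than one, then two of them
share a vertex, and changing the pairing there merges them. Every pairing
therefore differs at no more than $(n-1)!$ vertices from one which gives an
Euler circuit. Different pairings of the latter kind give different ucycles.
As $V\leq n!$, we have $\sum_{i\leq(n-1)!}\binom Vi\leq(en)^{(n-1)!}$, and the
claim follows.

\vskip5mm\noindent
\emph{Step 2:} Transpositions in Levenshtein's code

A \emph{descent} of a word $v$ is an index $i$ with $v_i>v_{i+1}$, and
$\maj v$ is the sum of the descents. Let
\[
L=\{u\in S_m:\maj u\equiv0\pmod m\},\qquad L_f=\{u\in L:u_m=f\}.
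\]

Let $\theta$ act on $S_\ell$ by adding 1 to every letter modulo $\ell$. By
looking at the neighbours of the letter $\ell$, we see that $\theta$ lowers
$\maj$ by 1 unless this letter is last, in which case it raises $\maj$ by
$\ell-1$. If $v\in S_\ell$ ends in $f$, let $\psi_f(v)$ be
$\theta^{\ell-f}(v)$ with its last letter $\ell$ deleted. Then $\psi_f$ is a
bijection from the permutations ending in $f$ to $S_{\ell-1}$, and
\begin{equation}\label{psi}
\maj v=\maj\psi_f(v)+\ell-f.
\end{equation}
Two permutations ending in $f$ differ by a transposition exactly when their
images do. By \eqref{psi} and induction, the values of $\maj$ on $S_\ell$ are
$0,1,\dots,\binom\ell2$.

The next claim is due to Levenshtein \cite{L}. We include the short proof.

\begin{claim}\label{perfect}
For each $p\in[m]$ and each ordering $v$ of $[m]\setminus\{p\}$, there is
exactly one $u\in L$ with $u-p=v$. In particular $|L|=(m-1)!$.
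\end{claim}

We need the $m$ insertions of $p$ into $v$ to give different values of $\maj$
modulo $m$. Applying a power of $\theta$, we may suppose that $p=m$. Let $v$
have $d$ descents. Insertion at the end adds 0 to $\maj v$. Insertion into the
descents, from right to left, adds $1,\dots,d$. Insertion at the front, and
then into the ascents from left to right, adds $d+1,\dots,m-1$. This proves
the claim.

\begin{claim}\label{conn}
Any two members of $L_f$ are joined by a sequence of transpositions which
stays in $L_f$.
\end{claim}

We first show, by induction on $\ell$, that each level set
$\{v\in S_\ell:\maj v=s\}$ is connected by transpositions. This is clear for
$\ell\leq2$. For larger $\ell$, divide the level set into parts according to
the last letter $f$. By \eqref{psi} and induction each part is connected, and
the $f$ with non-empty parts form an interval. Suppose that the parts for $f$
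and $f+1$ are both non-empty. Then $s'=s-\ell+f$ satisfies
$0\leq s'\leq\binom{\ell-1}2-1$. By \eqref{psi}, on the members of
$S_{\ell-1}$ not ending in 1, $\maj$ takes every value from 0 to
$\binom{\ell-2}2+\ell-3=\binom{\ell-1}2-1$. Choose such a member $v'$ with
$\maj v'=s'$. The permutation $\psi_f^{-1}(v')$ lies in the part for $f$, and
its penultimate letter is not $f+1$. Exchanging $f$ and $f+1$ in it therefore
changes no descent, and leads to the part for $f+1$. This completes the
induction.

Now $\psi_f$ maps $L_f$ onto the union of the level sets of $S_{m-1}$ with
$s\equiv f\pmod m$. Put $H=\binom{m-1}2$. It remains to join levels $s$ and
$s+m$ by a transposition whenever $0\leq s\leq H-m$. Let
$j=\lceil(m+3)/2\rceil$ and $i=m+1-j\leq j-2$. Exchanging $i$ and $j$ in the
identity of $S_j$ raises $\maj$ from 0 to $i+j-1=m$. Lift this pair of
permutations to $S_{m-1}$ by successive inverses of the maps $\psi$. By
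\eqref{psi}, we can in this way add to both values any integer from 0 to
$H-\binom j2$. For large $m$ this covers all $s\leq H/2$. Replacing each letter
$a$ by $m-a$ turns a pair for $s$ into a pair for $H-m-s$, which covers the
other values. Claim \ref{conn} is proved.

\vskip5mm\noindent
\emph{Step 3:} A small connected set of arrangements

For $u\in L$, call $u*$ a \emph{centre}, and call its neighbours $\pr{u,p}$
with $p\neq u_m$ \emph{leaves}. Let $T$ be the set of all centres and leaves,
and let $T_f$ consist of those which come from $L_f$. The set $T$ has exactly
one member of each shape. Indeed, given a shape $vp$, take the unique $u\in L$
with $u-p=v$; the member is $u*$ if $u$ ends in $p$, and $\pr{u,p}$ otherwise.

\begin{claim}\label{skeleton}
One can replace $m-1$ leaves of $T$ by other arrangements of the same shapes,
so that the resulting set $T'$ has a connected subset $K$ which contains all
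centres and satisfies $|K|\leq4(m-1)!$.
\end{claim}

In proving this we read letters modulo $m$. For $v\in S_{m-6}$, consider
\[
z=v\,(m-3)(m-5)(m-2)(m-4)(m-1)\,m.
\]
Obtain $z'$ and $z''$ from $z$ by exchanging $m$ with $m-3$ and with $m-2$
respectively. The descents of $z$ are those of $v$ together with $m-5$ and
$m-3$. Both $z'$ and $z''$ have these descents and just one more, at $m-1$.

Given $f\in[m-1]$, let $x,x',x''$ be the images of $z,z',z''$ under
$\theta^{f+3}$. Since $\maj v$ can have any residue modulo $m$, we may choose
$v$ so that $x',x''\in L$, and then $x\notin L$. The last two letters of $x$
are $f+2$ and $p=f+3$, while $x'\in L_f$ and $x''\in L_{f+1}$. By
\eqref{swap}, the arrangement $\pr{x,p}$ is adjacent to the leaves
$\pr{x',p}\in T_f$ and $\pr{x'',p}\in T_{f+1}$. We call it a \emph{bridge}.
Its shape is $x$. As $x\notin L$, the member of $T$ with this shape is a leaf
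of $T_{f+2}$ whose last symbol is $f+3$. We replace that leaf by the bridge,
and do this for every $f\in[m-1]$.

Each $T_a$ loses at most one leaf, and that leaf ends in $a+1$. The leaves of
$T_a$ to which we attached bridges end in $a+2$ or $a+3$, so they survive. If
$u$ and $u'=u^{pp'}$ both lie in $L_a$, then $T_a$ contains the path
\[
u*,\quad\pr{u,p},\quad\pr{u',p},\quad u'*
\]
and also the path with $p'$ in place of $p$. These paths have no leaf in
common, so one of them survives. Use Claim \ref{conn} to choose a spanning
tree of each $L_a$. Let $K$ consist of the centres, a surviving path for each
edge of these trees, and the bridges with their two leaves. Then $K$ is
connected and $|K|\leq3(m-1)!+3m\leq4(m-1)!$, as required.

\vskip5mm\noindent
\emph{Step 4:} Attaching a second code

Fix $0<\varepsilon<10^{-5}$, and choose integers
\[
g=\lceil\varepsilon^{-3}\rceil,\qquad q=2^k\geq g/\varepsilon,\qquad
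Q=\lceil(1+\varepsilon)q\rceil+1,\qquad h=q^2.
\]
Choose also $b$ so large that $b$ tosses of a fair coin give fewer than $3k$
heads with probability less than $\varepsilon/h$. None of these numbers depends
on $m$, and implied constants in the rest of the section may depend on them.

Let $r=\lfloor m/Q\rfloor$. The letters $1,\dots,rg-1$ are \emph{markers};
there are at most $\varepsilon m$ of them. Split the other letters of $[m]$,
in increasing order, into intervals
\[
I_1,B_1,I_2,B_2,\dots,I_h,B_h
\]
with $|B_j|=b$ and $|I_j|\leq m/h$. Put $I=\bigcup I_j$ and $B=\bigcup B_j$.

In a word containing all the markers, the $g$th, $2g$th, \dots, $(r-1)g$th
markers from the left are its \emph{walls}. They divide the rest of the word
into $r$ \emph{zones}, each containing $g-1$ markers. For a residue $c$
modulo $r$, let
\[
Z=Z_c=\{u\in S_m:\text{the places of the walls of $u$ sum to $c$ modulo $r$}\}.
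\]
We choose $c$ uniformly at random, and $\E$ denotes expectation over this
choice. Exchanging two non-markers preserves membership of $Z$. Inserting a
non-marker moves each later wall by one place, which gives the following
property.
\begin{itemize}
\item[(Z)] If $p$ is not a marker and $v$ is an ordering of
$[m]\setminus\{p\}$, then the $u\in Z$ with $u-p=v$ are exactly the words
obtained by inserting $p$ into one particular zone of $v$.
\end{itemize}

\begin{claim}\label{extend}
For each $c$ there is a connected set $K_c\supseteq K$ of arrangements with
distinct shapes such that, with $Y_c=\{u\in Z_c:u*\notin K_c\}$,
\[
\E|K_c|=O(m!/m)\qquad\text{and}\qquad\E|Y_c|=O(m!/m^{3/2}).
\]
\end{claim}

Call $u\in S_m$ \emph{typical} if
\begin{itemize}
\item[(a)] every zone of $u$ has length at most $\sqrt m$, and
\item[(b)] there are at least $m/10^4$ disjoint pairs of letters $\{p,p'\}$
with $u^{pp'}\in L$.
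\end{itemize}
A uniformly random $u$ is typical with probability $1-e^{-\Omega(\sqrt m)}$.
For if (a) fails, some $\lfloor\sqrt m/g\rfloor$ consecutive places hold no
marker. This has probability $e^{-\Omega(\sqrt m)}$, since a positive
proportion of the letters are markers.

To check (b), fix an integer $D$ with $m/2\leq D<3m/2$, and consider the places
\[
i=\lfloor D/2\rfloor-3a,\qquad j=\lceil D/2\rceil+3a\qquad(1\leq a\leq m/13).
\]
The events $u_{i-1}<u_i<u_{i+1}<u_{j-1}<u_j<u_{j+1}$ concern disjoint sets of
places, so they are independent, and each has probability $1/720$. When one
occurs, exchanging $u_i$ and $u_j$ raises $\maj u$ by $i+j-1=D-1$. Since
$13\cdot720<10^4$, Chernoff's inequality and a union bound show that, with
probability $1-e^{-\Omega(m)}$, at least $m/10^4$ of the events occur for
every $D$. Taking $D\equiv1-\maj u\pmod m$ gives (b).

Say that a letter is \emph{usable} in $u$ if it is not a marker and is not in
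the last zone. By (Z), if $u\in Z$ and $p$ is usable in $u$, then the shape of
$\pr{u,p}$ is not in $Z$.

We enlarge $K$ in two rounds. In the first we add all leaves $\pr{u',p}$ with
$u'\in L\cap Z$ and $p$ usable in $u'$, apart from those replaced in Step 3.
The set remains a connected subset of $T'$.

Call $u\in Z$ \emph{eligible} if it is typical, is not the shape of a member
of $K$, and does not differ by a transposition from any $u'\in L$ which lost
a leaf in Step 3. For eligible $u$, at least $\beta m$ of the pairs in (b)
consist of two usable letters, where $\beta=10^{-4}/2$. For such a pair
$\{p,p'\}$, the word $u'=u^{pp'}$ lies in $L\cap Z$ and $p$ is usable in it.
Hence the last member of the path
\[
u*,\quad\pr{u,p},\quad\pr{u',p}
\]
is already in our set. In the second round we take the eligible $u$ in turn.
If, for one of these pairs, the shape of $\pr{u,p}$ is not yet in use, we add
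that $\pr{u,p}$ together with $u*$. The shape $u$ is available: it does not
occur in $K$, and everything else we have added either has its shape outside
$Z$ or is $\tilde u*$ for some $\tilde u\neq u$.

Let $K_c$ be the final set. It is connected, its shapes are distinct, and
\[
\E|K_c|\leq|K|+m\,\E|L\cap Z|+2\,\E|Z|\leq4(m-1)!+3m!/r=O(m!/m).
\]
If an eligible $u$ lies in $Y_c$, then the shape $(u-p)p$ occurs in $K_c$ for
at least $\beta m$ non-markers $p$. By (Z) and (a), a given shape arises in
this way from at most $\sqrt m$ typical members of $Z$. So at most
$|K_c|/(\beta\sqrt m)$ eligible words lie in $Y_c$. Adding the three kinds of
ineligible words, we get
\[
\E|Y_c|\leq\frac{\E|K_c|}{\beta\sqrt m}+m!\,e^{-\Omega(\sqrt m)}
+\frac{|K|}r+m^3=O(m!/m^{3/2}).
\]
This proves Claim \ref{extend}.

\vskip5mm\noindent
\emph{Step 5:} Closed trails with a changing checksum

We shall represent most shapes by arrangements $\pr{u,p}$ with $u\in Z$.
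Property (Z) fixes the zone of $p$, and a second checksum will fix its place
in that zone. For the windows $[\,\cdot\,,t]$ with $t\in I_j$, this checksum
involves the letters of $I_j$. The letters of $B_j$ are used to pass from one
checksum to the next.

A letter $a$ is \emph{live} in $u$ if it occupies one of the first $q$ places
of a zone whose length is between $q$ and $2q$ inclusive. Identify $[q]$ with
$\mathbb F_2^k$ by a fixed bijection, and for live $a$ let
$d_u(a)\in\mathbb F_2^k$ be the place of $a$ within its zone. Let
$e_1,\dots,e_k$ be the standard basis of $\mathbb F_2^k$.

A pair $(u,p)$ with $u\in Z$ and $p\in I$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $p$ is live,
\item[(R2)] the letters of $B\cup\{p\}$ lie in different zones, and
\item[(R3)] each $B_j$ contains at least $3k$ live letters.
\end{itemize}
For such a pair, list the $3k$ smallest live letters of $B_j$ in increasing
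order, and cut the list into consecutive triples $A_{j,1},\dots,A_{j,k}$. Let
$A$ consist of $p$ and the letters of all $hk$ triples.

The \emph{cell} of $(u,p)$ is the set of pairs $(u',p)$ obtained by permuting
the letters of $A$ among their places and then moving each of them to any of
the first $q$ places of its zone. These operations preserve the places of the
walls, the set of live letters, and the set of zones occupied by $B\cup\{p\}$.
They therefore preserve regularity and the triples. Thus the cells partition
the regular pairs, and each cell has $(3hk+1)!\,q^{3hk+1}=O(1)$ members.

By the shape of $(u,p)$ we mean that of $\pr{u,p}$. By (Z) and (R1), the
regular pairs with the same shape as $(u,p)$ are the $q$ pairs obtained by
moving $p$ among the first $q$ places of its zone. In particular, different
cells have no shape in common.

Fix a cell. Since $p$ is constant on it, we refer to its members simply as
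$u$. Let $\sigma_{j,i}(u)\in\mathbb F_2$ be the parity of the number of
inversions of $u$ among the three letters of $A_{j,i}$, and put
\[
\Phi(u)=\sum_{a\in A}d_u(a)+\sum_{j=1}^h\sum_{i=1}^k\sigma_{j,i}(u)e_i.
\]
Let $y_j$ be the sum of $d_u(a)$ over those live $a\in I_j$ whose zone contains
no letter of $B\cup\{p\}$. Such zones are the same for all members of the
cell, so $y_j$ depends only on the cell. Put $y_{h+1}=y_1$.

\begin{claim}\label{cell}
The cell has subsets $C_1,\dots,C_n$ with the following properties.
\begin{enumerate}
\item Each $C_t$ has exactly one member of each shape occurring in the cell.
\item If $t\in I_j$, then $C_t=\{u:\Phi(u)=y_j\}$.
\item The windows $[\pr{u,p},t]$ with $t\in[n]$ and $u\in C_t$ split into
closed trails, each of which uses every value of $t$.
\end{enumerate}
\end{claim}

List the four letters of $A_{j,i}\cup\{p\}$ in the order in which they appear
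in $u$. Match the first with the third and the second with the fourth, and let
$\tau_{j,i}(u)$ be the letter matched with $p$. Suppose that
$t=\tau_{j,i}(u)$. Exchanging $p$ and $t$ preserves this matching, and carries
$t$ past exactly one other letter of $A_{j,i}$. It therefore changes
$\sigma_{j,i}$. It changes neither the other parities nor
$\sum_{a\in A}d_u(a)$. Hence
\begin{equation}\label{flip}
\tau_{j,i}(u^{pt})=t\qquad\text{and}\qquad\Phi(u^{pt})=\Phi(u)+e_i.
\end{equation}

Let $J$ be the set of $(j,i)$ for which the $i$th coordinate of $y_{j+1}-y_j$
is 1. For $t\in[n]$ define
\[
\lambda_t(u)=y_1+\sum_{\substack{(j,i)\in J\\ \tau_{j,i}(u)<t}}e_i,
\qquad C_t=\{u:\Phi(u)=\lambda_t(u)\}.
\]
As $p$ moves through the first $q$ places of its zone, $d_u(p)$ takes each
value once. By (R2), no other term of $\Phi$ or $\lambda_t$ changes. This gives
property 1. If $t\in I_j$, the triples below $t$ are those in
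$B_1,\dots,B_{j-1}$, so the sum telescopes to $\lambda_t=y_j$. This is
property 2. In the same way $\lambda_n=y_1=\lambda_1$, so $C_n=C_1$.

For $t\in[m]$, define $\phi_t(u)=u^{pt}$ if $t=\tau_{j,i}(u)$ for some
$(j,i)\in J$, and $\phi_t(u)=u$ otherwise. By \eqref{flip}, $\phi_t$ is an
involution of the cell. In the second case $\lambda_{t+1}(u)=\lambda_t(u)$. In
the first case $\lambda_{t+1}(u^{pt})=\lambda_t(u)+e_i$, because every triple
other than $A_{j,i}$ lies wholly below or wholly above $t$. Together with
\eqref{flip}, this shows that in both cases
\[
\Phi(\phi_t(u))-\lambda_{t+1}(\phi_t(u))=\Phi(u)-\lambda_t(u).
\]
So $\phi_t$ maps $C_t$ bijectively to $C_{t+1}$. By (W2), (W3) and
\eqref{swap}, we may follow $[\pr{u,p},t]$ by $[\pr{\phi_t(u),p},t+1]$ for
$t\leq m$, and follow $[\pr{u,p},n]$ by $[\pr{u,p},1]$. This rule permutes the
windows in property 3, and its orbits are the required trails. Claim
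\ref{cell} is proved.

\vskip5mm\noindent
\emph{Step 6:} Assembling the trails and counting repeated vertices

\emph{Discard} a cell if one of its shapes occurs in $K_c$, or if it contains
a pair $(u,p)$ with $u\in Y_c$. At most $|K_c|+m|Y_c|$ cells are discarded.
Cells have bounded size, so by Claim \ref{extend} the expected number of pairs
in discarded cells is $O(m!/\sqrt m)$.

Let $W_c$ consist of
\begin{itemize}
\item the cycles $\C(w)$ for $w\in K_c$;
\item the trails of Claim \ref{cell} for each cell which is not discarded;
\item for each shape not yet represented, the cycle $\C(w)$ of the member $w$
of $T$ with that shape.
\end{itemize}
By (W1) and Claim \ref{cell}, $W_c$ is complete and is an edge-disjoint union
of closed trails. It is also connected, by (W3). Indeed, the cycles of the
first kind have connected union because $K_c$ is connected. A trail of the
second kind contains a window $[\pr{u,p},p]$, which ends at the same vertex as
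$[u*,p]$, and $u*\in K_c$. For a cycle of the third kind, $w$ is a leaf and
is adjacent to a centre, which lies in $K_c$.

Let $V_c$ be the number of vertices of in-degree 2 in $W_c$. Call $(u,p,t)$
\emph{clean} if $u\in S_m$, $p\in I$, $t\in I_j$ for some $j$, conditions
(R1)--(R3) hold, $t$ is live, and $p$ and $t$ lie in different zones, neither
of which contains any further letter of $I_j\cup B$. This definition does not
involve $c$.

\begin{claim}\label{clean}
For large $m$, at least $(1-23\varepsilon)m^2m!$ choices of $(u,p,t)$ are clean.
\end{claim}

Choose $u\in S_m$ and $p,t\in[m]$ uniformly and independently. The numbers of
non-markers in the $rg$ spaces before, between and after the markers form a
uniformly random composition of $m-rg+1$ into $rg$ non-negative parts. As
$m\to\infty$, any $g$ of these parts converge in distribution to independent
geometric variables on $\{0,1,\dots\}$ of mean $Q/g-1$, as one sees by counting
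the compositions with those parts prescribed. The length of a zone is $g-1$
plus the sum of $g$ parts. So all zone lengths have the same distribution, and
its limit has mean $Q-1$ and variance at most $Q^2/g$.

We have $(1+\varepsilon)q\leq Q-1$ and $Q\leq(1+2\varepsilon)q$. By Chebyshev's
inequality, the limiting probability of a length outside $[q,2q]$ is at most
$Q^2/(g\varepsilon^2q^2)<2\varepsilon$. For large $m$ the expected number of
live letters is thus at least $rq(1-2\varepsilon)\geq(1-4\varepsilon)m$.
Writing $\alpha m$ for the number of live non-markers, we conclude that
$\alpha$ has mean at least $1-5\varepsilon$.

Given the places of the markers, $\alpha$ is determined and the other letters
are arranged uniformly. There are four ways in which $(u,p,t)$ can fail to be
clean.
\begin{itemize}
\item One of $p,t$ is not a live non-marker. This has probability at most
$10\varepsilon$.
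\item Two among $p$, $t$ and the letters of $B$ coincide or share a zone. This
has probability $o(1)$, since $|B|$ is bounded and (a) holds with probability
$1-o(1)$.
\item The letters $p\in I$ and $t\in I_j$ are live, and one of their zones
contains a further letter of $I_j$. Given $p$, $t$, their places and those of
the markers, there are at most $4q$ places to consider. Each holds a letter of
$I_j$ with probability at most $2/h$. So this has probability at most
$8q/h\leq\varepsilon$.
\item Condition (R3) fails. By Markov's inequality, $\alpha<1/2$ with
probability at most $10\varepsilon$. Given places for the markers with
$\alpha\geq1/2$, the $b$ places of $B_j$ are sampled without replacement from
a set of at least $m/2$ places, at least half of which are live. Sampling with
replacement changes probabilities by $o(1)$. By the choice of $b$, the total
probability is at most $11\varepsilon+o(1)$.
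\end{itemize}
These bounds sum to $22\varepsilon+o(1)$, which proves Claim \ref{clean}.

Call a clean $(u,p,t)$ with $t\in I_j$ \emph{selected} if $u\in Z_c$ and
$\Phi(u)=y_j$ in the cell of $(u,p)$. Moving $p$ among the first $q$ places of
its zone preserves cleanness and membership of $Z_c$. When $u\in Z_c$, exactly
one of these $q$ places gives $\Phi(u)=y_j$. Since $qr\leq m$, the expected
number of selected $(u,p,t)$ is at least
\[
\frac{(1-23\varepsilon)m^2m!}{qr}\geq(1-23\varepsilon)\,m\cdot m!.
\]

Suppose that $(u,p,t)$ is selected. Then $(u^{pt},p,t)$ is clean and
$u^{pt}\in Z_c$. The exchange of $p$ and $t$ leaves the letters of $B$ where
they were, so its only effect on $\Phi$ is to replace the term $d_u(p)$ by
$d_u(t)$. By cleanness, its only effect on $y_j$ is to replace the term
$d_u(t)$ by $d_u(p)$. In characteristic 2 these changes are equal. Hence
$(u^{pt},p,t)$ is also selected.

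The selected $(u,p,t)$ therefore fall into couples. If neither of the two
cells involved in a couple is discarded, then by Claim \ref{cell} both
$[\pr{u,p},t]$ and $[\pr{u^{pt},p},t]$ lie in $W_c$. By (W3) and \eqref{swap}
they are the two edges entering some vertex, and different couples give
different vertices. A pair $(u,p)$ in a discarded cell spoils at most $m$
couples. It follows that
\[
\E V_c\geq\tfrac12(1-23\varepsilon)\,m\cdot m!-O(\sqrt m\,m!).
\]
For large $n$ there is thus a $c$ with $V_c\geq(\frac12-12\varepsilon)n!$.
Claim \ref{count} now gives
\[
\log_2U(n)\geq\Bigl(\frac12-12\varepsilon-\frac{\log_2(en)}n\Bigr)n!.
\]
As $\varepsilon$ can be taken arbitrarily small, the lower bound follows.
\end{proof}

\section{A Matching Bound on the Number of Universal Cycles}

Each window has two possible successors, and this is the source of the upper
bound in \cite{Jo}. However, a successor is ruled out once its permutation has
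appeared elsewhere. If short pieces of a ucycle are revealed in random order,
this happens about half of the time. The resulting bound completes the proof
of Theorem \ref{main}.

\begin{theorem}
\[
\log_2U(n)\leq\Bigl(\frac12+O\bigl(n^{-1/4}\log n\bigr)\Bigr)n!.
\]
\end{theorem}

\begin{proof}
Let $N=n!$ and $\ell=\lfloor n^{1/4}\rfloor$, so that $\ell$ divides $N$. Given
a ucycle, list its windows as $W_0,\dots,W_{N-1}$, with $W_0$ increasing and
indices taken modulo $N$. \emph{Move} $i$ is the passage from $W_i$ to
$W_{i+1}$. Divide the moves into $N/\ell$ \emph{segments} of $\ell$ consecutive
moves, and let $X=\{W_0,W_\ell,W_{2\ell},\dots\}$ be the unordered set of their
starting windows. The number of possibilities for $X$ is at most
\begin{equation}\label{starts}
\binom{(n+1)!}{N/\ell}\leq\bigl(e(n+1)\ell\bigr)^{N/\ell}
=2^{O(Nn^{-1/4}\log n)}.
\end{equation}

Let $W'_{i+1}$ be the successor of $W_i$ other than $W_{i+1}$, and let $i'$ be
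the move for which $W_{i'+1}$ is order-isomorphic to $W'_{i+1}$. Call move $i$
\emph{exceptional} if $i$ and $i'$ belong to the same segment. We first show
that every ucycle has $O(Nn^{-1/4})$ exceptional moves.

Suppose that $i$ is exceptional and $i'\neq i$, and put $\delta=|i-i'|<\ell$.
The first $n-1$ entries of $W_{i+1}$ are order-isomorphic to those of
$W_{i'+1}$. So if $x_1\dots x_n$ is the earlier of these two windows, then
$x_1\dots x_{n-\delta}$ is order-isomorphic to $x_{1+\delta}\dots x_n$. Let
$s=\lfloor n/4\rfloor$, and let $\delta'$ be the least multiple of $\delta$
with $\delta'\geq s$. Shifting repeatedly by $\delta$, we find that the
disjoint intervals $x_1\dots x_s$ and $x_{1+\delta'}\dots x_{s+\delta'}$ are
order-isomorphic. For each $\delta$, just $N/s!$ permutations have this
property. The earlier window and $\delta$ determine $\{i,i'\}$, so there are
at most $2\ell N/s!$ moves of this kind.

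Suppose next that $i'=i$. Then the two successors of $W_i$ are
order-isomorphic, which means that the first entry of $W_i$ and the symbol
missing from $W_i$ are consecutive integers. Consider a segment starting at
$x_1\dots x_n$, with $x_0$ missing. At its $j$th move the first entry is $x_j$,
and the missing symbol is one of $x_0,\dots,x_{j-1}$. If no two of
$x_1,\dots,x_\ell$ are consecutive integers, we need $x_j=x_0\pm1$, so the
segment has at most two moves with $i'=i$. Otherwise the starting window
represents a permutation with two consecutive values among its first $\ell$
entries. There are at most $\binom\ell2\frac2nN$ such permutations. In all, at
most $2N/\ell+\ell^3N/n$ moves have $i'=i$. This gives the stated bound on
exceptional moves.

Now fix $X$ and perform the following experiment. Put $X$ in a uniformly random
order, and from each of its members in turn make $\ell$ moves. At each move,
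choose uniformly among those successors which are not order-isomorphic to a
window reached by an earlier move; stop if there is none. The outcome is the
unordered set of paths traced.

Take a ucycle with starting set $X$. Given the order of $X$, the outcome is the
set of segments of this ucycle with probability $2^{-F}$, where $F$ is the
number of its moves $i$ at which $W'_{i+1}$ is still allowed. A move $i$ which
is not exceptional contributes to $F$ exactly when its segment precedes that
of $i'$, and this has probability $1/2$. So the mean of $F$ is at most
$N/2+O(Nn^{-1/4})$. By convexity, the experiment produces the segments of our
ucycle with probability at least $2^{-N/2-O(Nn^{-1/4})}$.

A ucycle is determined by its set of segments, so these events are disjoint
for different ucycles. Hence at most $2^{N/2+O(Nn^{-1/4})}$ ucycles have
starting set $X$. Multiplying by \eqref{starts} proves the theorem.
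\end{proof}

For de Bruijn cycles of length $N$, the binary logarithm of the count falls
short of $N/2$ by exactly $\log_2N$. Our arguments do not determine the order
of magnitude, or the sign, of the corresponding difference $n!/2-\log_2U(n)$.

\begin{thebibliography}{99}
\bibitem{CX} Chang,~Z., Xue,~J. (2021) Enumerations of universal cycles for
$k$-permutations. arXiv:2111.13814.
\bibitem{CDG} Chung,~F., Diaconis,~P., Graham,~R. (1992) Universal cycles for
combinatorial structures. \emph{Discrete Math.} {\bf 110} 43--59.
\bibitem{dB} de Bruijn,~N.\,G. (1946) A combinatorial problem.
\emph{Nederl. Akad. Wetensch., Proc.} {\bf 49} 758--764.
\bibitem{EV} Engen,~M., Vatter,~V. (2018) Containing all permutations.
arXiv:1810.08252.
\bibitem{GKSZ} Gao,~A.\,L.\,L., Kitaev,~S., Steiner,~W., Zhang,~P.\,B. (2019)
On a greedy algorithm to construct universal cycles for permutations.
\emph{Internat. J. Found. Comput. Sci.} {\bf 30} 61--72.
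\bibitem{HRW} Holroyd,~A.\,E., Ruskey,~F., Williams,~A. (2012) Shorthand
universal cycles for permutations. \emph{Algorithmica} {\bf 64} 215--245.
\bibitem{Ja} Jackson,~B.\,W. (1993) Universal cycles of $k$-subsets and
$k$-permutations. \emph{Discrete Math.} {\bf 117} 141--150.
\bibitem{Jo} Johnson,~J.\,R. (2009) Universal cycles for permutations.
\emph{Discrete Math.} {\bf 309} 5264--5270. arXiv:0710.5611.
\bibitem{KLSS} Kirsch,~R., Lidick\'y,~B., Sibley,~C., Sprangel,~E. (2022)
Shortened universal cycles for permutations. arXiv:2204.02910.
\bibitem{L} Levenshtein,~V.\,I. (1992) On perfect codes in deletion and
insertion metric. \emph{Discrete Math. Appl.} {\bf 2} 241--258.
\bibitem{PPZ} Paturi,~R., Pudl\'ak,~P., Zane,~F. (1999) Satisfiability coding
lemma. \emph{Chicago J. Theoret. Comput. Sci.} Article 11.
\bibitem{R} Radhakrishnan,~J. (1997) An entropy proof of Bregman's theorem.
\emph{J. Combin. Theory Ser. A} {\bf 77} 161--164.
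\bibitem{RW} Ruskey,~F., Williams,~A. (2010) An explicit universal cycle for
the $(n-1)$-permutations of an $n$-set. \emph{ACM Trans. Algorithms} {\bf 6}
Article 45.
\bibitem{VT} Varshamov,~R.\,R., Tenengolts,~G.\,M. (1965) Codes which correct
single asymmetric errors. \emph{Avtomatika i Telemekhanika} {\bf 26} 288--292.
\end{thebibliography}
\end{document}
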